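\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\bpf}{BPF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ex}{ex}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Zariski decompositions of cycle classes with Fujita approximations}
\author{Claude}
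\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lehmann showed that every pseudo-effective cycle class has a Zariski decomposition. We show that the decomposition can be chosen so that its positive part admits Fujita approximations by basepoint free classes. This holds on every projective variety, in every codimension and characteristic. An example shows that the basepoint free cone cannot be replaced by the pliant cone, even at the cost of a constant factor in the mobility.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic theory of a big divisor $L$ on a smooth variety rests on two constructions. The first is due to Zariski \cite{Zar} on surfaces and to Nakayama \cite{Nak} in general. It discards a part of $L$ that contributes no sections and leaves a movable divisor $P_\sigma(L)$. The second is Fujita's theorem \cite{Fuj}. Although $P_\sigma(\pi^*L)$ may fail to be nef for every birational morphism $\pi$, on suitable models it is approximated from below by nef divisors of almost the same volume. Fulger and Lehmann \cite{FL} extended the first construction to cycles of any codimension, and asked whether the second extends with it. We prove that it does.

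Let $X$ be a projective variety of dimension $n$ over an algebraically closed field, and let $0\le k<n$. The numerical group $N_k(X)$ contains the pseudo-effective cone $\Eff_k(X)$, whose interior points are called big. We write $\alpha\preceq\beta$ if $\beta-\alpha\in\Eff_k(X)$. The members of irreducible families covering $X$ generate a smaller closed cone, the movable cone $\Mov_k(X)$.

\begin{defn}[\cite{Leh}]
For an integral class $\alpha$, let $\mc(\alpha)$ be the largest number of general points of $X$ that lie on an effective $\mathbb Z$-cycle of class $\alpha$. The \emph{mobility} of $\alpha$ is
\[
\mob(\alpha)=\limsup_{m\to\infty}\frac{\mc(m\alpha)}{m^{n/(n-k)}/n!}.
\]
It extends to a continuous homogeneous function on $N_k(X)$.
\end{defn}

\begin{defn}[\cite{FL}]
A \emph{Zariski decomposition} of a big class is an expression $\alpha=P+N$ with $P$ movable, $N$ pseudo-effective and $\mob(P)=\mob(\alpha)$. A Zariski decomposition of a pseudo-effective class is a limit of such expressions.
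\end{defn}

The main theorem of \cite{FL}, Theorem 1.6 there, says that Zariski decompositions exist. The role of nef divisors is played by the following cone.

\begin{defn}[\cite{FLpos}]
Let $s:U\to X$ be a flat morphism from an equidimensional quasi-projective scheme. Let $U\to W$ be a proper morphism of relative dimension $k$ to a quasi-projective variety, surjective on each component, with general fiber $F$. The classes $(s|_F)_*[F]$ generate a closed cone $\bpf_k(X)$, the \emph{basepoint free cone}.
\end{defn}

A \emph{model} of $X$ is a projective variety $Y$ with a birational morphism $\pi:Y\to X$. A \emph{compatible system} is a choice of a class in $N_k(Y)$ for every model, compatible with pushforward. We fix an ample divisor $H$ on $X$ and use the same letter for its pullbacks. Our main result is the following.

\begin{thrm}\label{main}
Let $X$ be a projective variety over an algebraically closed field and let $\alpha\in\Eff_k(X)$. There is a Zariski decomposition $\alpha=P+N$, and a compatible system $P_Y\in\Mov_k(Y)$ with $P_X=P$ and $\mob(P_Y)=\mob(\alpha)$, with the following properties.
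\begin{enumerate}
\item For every $\epsilon>0$ there is a compatible system $\beta_Y$, basepoint free on all sufficiently high models, such that on every model
\[
-\epsilon H^{n-k}\preceq P_Y-\beta_Y\preceq\epsilon H^{n-k}.
\]
\item If $\alpha$ is big, there is also such a system satisfying, on every model,
\[
(1-\epsilon)P_Y\preceq\beta_Y\preceq P_Y .
\]
\end{enumerate}
\end{thrm}

This answers Questions 6.1 and 6.2 of \cite{FL}, which were posed for smooth varieties. In fact a single model serves all classes at once.

\begin{cor}\label{uniform}
For every $\epsilon>0$ there is a model $\pi:Y\to X$ with the following property. For each $\alpha\in\Eff_k(X)$ with $\alpha\cdot H^k\le1$, there is a class $\beta\in\bpf_k(Y)$ with $\pi_*\beta\preceq\alpha$ and $\mob(\beta)>\mob(\alpha)-\epsilon$.
\end{cor}

\begin{rmk}
Fujita approximation was known for divisors \cite{Fuj,Tak} and for curves on smooth complex varieties \cite[\S6.3]{FL}. The theory for curves was developed further by Lehmann and Xiao \cite{LX1,LX2}. In characteristic zero, Dang and Favre \cite{DF} showed that nef b-divisors are decreasing limits of nef Cartier ones, and asked about higher codimension. These works rely on linear series and on the duality between curves and divisors. For $2\le k\le n-2$ we know of no published Fujita approximation outside special cases such as homogeneous varieties, where every pseudo-effective class is already basepoint free.
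\end{rmk}

Nakayama's examples \cite{Nak} show that one cannot take $\epsilon=0$ in Theorem \ref{main}. One could still hope, as suggested in \cite[Remark 6.3]{FL}, to take $\beta$ in the cone of complete intersections or in the larger \emph{pliant cone}. The latter is the closed cone generated by products of Schur classes of globally generated bundles. This can be done for curves, but not in general.

\begin{thrm}\label{pliant}
There is a smooth complex projective ninefold $X$ with the following property. For every $\epsilon>0$ there is a big class $\alpha\in N_7(X)$ such that $\mob(\beta)\le\epsilon\mob(\alpha)$ for every model $\pi:Y\to X$ and every pliant class $\beta$ on $Y$ with $\pi_*\beta\preceq\alpha$.
\end{thrm}

The classes $\beta_Y$ in Theorem \ref{main}.(2) keep almost all of the mobility on every higher model. This is not automatic. Example \ref{pullback} gives a big basepoint free class whose pullback to a blow-up has mobility zero, contrary to \cite[Conjecture 6.17]{FL}.

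The positive part of \cite{FL} is a limit of covering families $Z_i$. Each $Z_i$ is basepoint free on some model $Y_i$, but the convergence on a fixed model says nothing about the class of $Z_i$ on $Y_i$. We prove that, for nef classes $\eta_j$ of bounded degree on arbitrary models,
\[
\lim_i\lim_j Z_i\cdot\eta_j=\lim_j\lim_i Z_i\cdot\eta_j .
\]
This is Grothendieck's double limit condition \cite{Gro}. As in Mazur's lemma, it implies that averages of the $Z_i$ converge uniformly on all models. We prove it by induction on the complexity of a torus action. The base case is tropical. The error in the inductive step is estimated by dominating limits of nef classes by powers of divisors.

\subsection{Organization}
Section \ref{background} collects background and sets up intersection theory on all models at once. Section \ref{domination} compares nef classes with complete intersections. Section \ref{limits} proves the double limit theorem. Theorem \ref{main} is proved in Section \ref{zariski}, and Section \ref{examples} contains the examples.

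\section{Background and preliminaries}\label{background}

We work over an algebraically closed field $K$ and follow the conventions of \cite[\S2]{FL}. In particular $N^k(X)$ is the dual of $N_k(X)$, it is spanned by polynomials in Chern classes, and $\Nef^k(X)$ is the cone dual to $\Eff_k(X)$. We use flattening \cite{RG} and alterations \cite{dJ} freely.

Theorem \ref{main} is trivial for zero-cycles, so we assume $0<k<n$ and put $c=n-k$. We fix a non-principal ultrafilter on $\mathbb N$, and $\lim$ denotes the limit along it.

\subsection{Mobility}
The mobility is positive exactly on the big cone, is monotone for $\preceq$, and does not decrease under birational pushforward \cite[\S4, \S6.2]{FL}. The number of general points on the members of a family does not change when we discard components that do not dominate $X$, or take strict transforms \cite[\S4]{Leh}. We need two further facts.

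\begin{lem}\label{moblimit}
Let $\gamma_i$ be integral classes and $m_i\to\infty$ integers with $\lim\gamma_i/m_i=\gamma$. Then $\mob(\gamma)\ge\lim n!\mc(\gamma_i)/m_i^{n/c}$.
\end{lem}

\begin{proof}
We use the notation of \cite[\S4.1]{FL}. If $\xi$ is interior to an acceptable cone $\mathcal K$, then $\mc_{\mathcal K}(m_i(\gamma+\xi))\ge\mc(\gamma_i)$ for all $i$ in a member of the ultrafilter. We have $\mob_{\mathcal K}=\mob$ by \cite[Proposition 4.14]{FL}. Now let $\xi$ tend to $0$.
\end{proof}

\begin{thrm}[{\cite[\S5]{Leh}}]\label{lehmann}
There are constants $C_0,u>0$, depending only on $n$ and $k$, with the following property. Let $A$ be very ample on a projective variety of dimension $n$, let $\gamma$ be an integral $k$-cycle class, and let $0<t\le s$ be integers. If $\gamma\cdot A^k<sA^n$ and $\gamma-tA^c$ is not pseudo-effective, then $\mc(\gamma)\le C_0\,s^{n/c-u}\,t^u A^n$.
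\end{thrm}

The hypotheses are open and the estimate is homogeneous. So the same bound holds for $\mob(\gamma)$ when $\gamma$, $s$, $t$ are real and $A$ is only big and nef. We use this for part (2) of Theorem \ref{main}.

\subsection{Divisors}
A \emph{b-divisor} on $X$ will always mean a $\mathbb Q$-Cartier divisor on a normal model, identified with its pullbacks. It is determined by its values $w(D)$ at the real valuations $w$ of $K(X)$ that are trivial on $K$. We write $D\le D'$ if $D'-D$ is effective. Blowing up sums of ideals shows that the pointwise minimum and maximum of two b-divisors are b-divisors. We put $D_+=\max(D,0)$.

A non-zero subspace $\Lambda\subset H^0(X,L)$ has a fixed part $\Fix\Lambda$, with values $\min_{f\in\Lambda}w(f)$. The b-divisor $L-\Fix\Lambda$ is basepoint free. Fujita's theorem holds in every characteristic \cite{Tak}: if $D$ is big, then $\vol(D)$ is the supremum of $B^n$ over semiample b-divisors $B\le D$.

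\begin{lem}\label{volume}
Let $D$, $A$, $G$ be b-divisors with $A$ nef and $G\ge0$. Then
\[
\vol(D)-\vol(D-G)\le\vol(D+A)-\vol(D+A-G).
\]
In particular, if $B'\le B$ are nef and $B^n-B'^n<\epsilon^nB^n$ with $0<\epsilon\le1$, then $B-B'\preceq\epsilon B$.
\end{lem}

\begin{proof}
By continuity we may assume that $A$ is ample on a normal model carrying all three divisors. Multiply by a section of $mA$ that vanishes on no component of $G$. This embeds $H^0(mD)/H^0(m(D-G))$ in $H^0(m(D+A))/H^0(m(D+A-G))$, which gives the inequality. For the last statement we may assume $\epsilon$ rational. Taking $D=\epsilon B$, $A=(1-\epsilon)B$ and $G=B-B'$ shows that $\epsilon B-G$ is big.
\end{proof}

\subsection{Intersection theory on all models}
The following is a variant of the constructions in \cite{Dang,DF} that needs no resolution of singularities.

Consider pairs $(U,\theta)$, where $U$ is a projective variety with a dominant rational map to $X$ and $\theta\in N^{\dim U-d}(U)$. We call $d$ the dimension of the pair. Given two pairs, form the fiber product of $U$ and $U'$ over the generic point of $X$. Let $\sum m_V[V]$ be the closure of its fundamental cycle in $U\times U'$, and put
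\[
(U,\theta)\cdot(U',\theta')=\sum m_V\,(V,\theta\theta').
\]
Each $V$ dominates $U$ and $U'$. When the dimensions add up to $n$, taking degrees gives an intersection number. It is unchanged by birational modifications of $U$ and $U'$.

\begin{defn}
A \emph{b-class} of dimension $d$ is a real linear combination of pairs of dimension $d$. Two combinations are identified if they have the same intersection numbers with all pairs of dimension $n-d$. A non-negative combination of pairs $(U,\theta)$ is called
\begin{itemize}
\item \emph{nef}, if each $\theta$ is nef;
\item \emph{basepoint free}, if each $\theta$ is a product of nef divisor classes;
\item \emph{elementary}, if each $\theta$ is a product of one pseudo-effective divisor class and some nef divisor classes.
\end{itemize}
\end{defn}

The b-classes form a ring that depends only on $K(X)$, so we may also use them when $X$ is not projective. A dominant rational map $g$ induces a pushforward $g_*$ by composition and a pullback $g^*$ by fiber product. Associativity of fiber products gives the projection and base change formulas. A b-class $Z$ has a \emph{trace} $Z_Y\in N_d(Y)$ on each model, obtained by pushing forward the classes $\theta\cap[U]$. It satisfies $\xi\cdot Z_Y=(Y,\xi)\cdot Z$ for $\xi\in N^d(Y)$.

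All three positivity properties are preserved by $g_*$, by $g^*$, and by multiplication with basepoint free b-classes. Basepoint free b-classes are nef, and they are elementary when $d<n$. Nef and elementary b-classes meet non-negatively. Every b-class is a difference of basepoint free ones, because Chern classes are polynomials in Segre classes, which come from divisors on projective bundles. We put
\[
\deg Z=Z\cdot H^d,\qquad
\|Z\|=\inf\{\deg Z_1+\deg Z_2 \mid Z=Z_1-Z_2,\ Z_1,Z_2\text{ nef}\}.
\]

We will often use the following two observations. First, if $B'\preceq B$ are nef b-divisors, then $B^d-B'^d=(B-B')\sum B^iB'^{d-1-i}$ is elementary. If moreover $B\preceq H$ and $B-B'\preceq\epsilon H$, this factorization gives
\begin{equation}\label{lipschitz}
|Z\cdot(B^d-B'^d)|\le d\epsilon\|Z\|.
\end{equation}
Second, for b-divisors $D$ and $D'$,
\begin{equation}\label{local}
w(D)\,w(D')=0\text{ for all }w\quad\Longrightarrow\quad D\cdot D'=0 .
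\end{equation}
Indeed, the supports are disjoint on a model carrying the positive and negative parts of both.

A sequence of b-classes $Z_i$ is \emph{bounded} if $Z_i\cdot\gamma$ is bounded for every b-class $\gamma$. Boundedness is preserved by a fixed pushforward, pullback or product.

\section{Nef classes and complete intersections}\label{domination}

In this section and the next, $K$ is uncountable. We show that a limit of nef classes is almost dominated by a power of one divisor. The divisor comes from a variational problem, in the spirit of the treatment of curves in \cite{LX1,DF}.

Assume that $X$ is normal, and let $\mathcal D$ be the set of semiample b-divisors $B\le H$.

\begin{prop}\label{dominate}
Let $\eta_j$ be a bounded sequence of nef b-classes of dimension $c$ and degree at most $1$. Put $\eta(\gamma)=\lim\eta_j\cdot\gamma$ and $C_1=6\binom nc$. For every $\epsilon>0$ there is $B_0\in\mathcal D$ with the following property. For every $\delta>0$ there is $B\in\mathcal D$ with $B\le B_0$ and $B_0-B\preceq\epsilon H$ such that
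\begin{equation}\label{domineq}
\eta(F)\le C_1\,B^k\cdot F+\delta\|F\|
\end{equation}
for all elementary b-classes $F$ of dimension $k$.
\end{prop}

\begin{proof}
\emph{Step 1: the divisors $B_0$ and $B$.}
Put $\Phi_\lambda(B)=\lambda B^n-\eta(B^c)$, a bounded function on $\mathcal D$. Call $B$ \emph{$(\lambda,\delta)$-maximal} if $\Phi_\lambda(B')\le\Phi_\lambda(B)+\delta$ for all $B'\le B$ in $\mathcal D$.

Choose a $(4,\delta_0)$-maximal $B_0$ with $\Phi_4(B_0)\ge\Phi_4(H)$. Then $B_0^n\ge H^n-\frac14\ge\frac34$. Next choose a $(5,\delta_1)$-maximal $B\le B_0$ with $\Phi_5(B)\ge\Phi_5(B_0)$. Since $\Phi_4(B)\le\Phi_4(B_0)+\delta_0$, we get $B_0^n-B^n\le\delta_0$. If $\delta_0$ is small in terms of $\epsilon$, then $B^n\ge\frac12$, and $B_0-B\preceq\epsilon H$ by Lemma \ref{volume}. We prove \eqref{domineq} when $\delta_1$ is small in terms of $\delta$.

\emph{Step 2: a normal form for $F$.}
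Inequality \eqref{domineq} survives limits in a finite-dimensional space of b-classes, so we may perturb the divisors in a presentation of $F$. Let $(U,E\,N_2\cdots N_{c+e})$ be one of its pairs, where $e=\dim U-n$. After flattening and perturbing, $U$ is flat over a model $Y$, the divisor $E$ is effective, and the $N_a$ are ample $\mathbb Q$-divisors.

If $e>0$, a general member $U_1$ of a large multiple of $N_{c+e}$ is integral and contains no component of any fiber of $U\to Y$. For every variety $U'$ dominating $Y$, all components of $U_1\times_YU'$ then dominate $U'$. So our pair is a positive multiple of $(U_1,E\,N_2\cdots N_{c+e-1})$. Repeating this, we may assume $e=0$.

Pass to a common cover and perturb again. Then $F$ is a positive combination of pairs
\[
F'=(U,E\,N_2\cdots N_c),
\]
with $E$ effective Cartier and the $N_a$ very ample. Here $U$ is the normalization of a normal model $Y$ in a finite normal extension of $K(X)$, and $U$ and $Y$ are the same for all pairs. Let $\Gamma=\operatorname{Aut}(U/Y)$.

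\emph{Step 3: a maximizing sequence.}
Choose an ample $\mathbb Q$-divisor $A$ on $Y$ so small that $\eta((H+A)^c-H^c)\le\delta_1$. For $B'\le B$ in $\mathcal D$ put
\[
\Psi(B')=6B'^n-\eta((B'+A)^c),
\]
so that $\Phi_6-\delta_1\le\Psi\le\Phi_6$. Choose $B_l\le B$, for $l\ge1$, with $\Psi(B_l)\ge\Psi(B)$ and $\Psi(B_l)\to\sup\Psi$. As in Step 1, $B^n-B_l^n\le2\delta_1$. By Lemma \ref{volume} and \eqref{lipschitz}, for $\delta_1$ small independently of $F$ we have
\[
B_l^n\ge\tfrac14\qquad\text{and}\qquad C_1|(B^k-B_l^k)\cdot F|\le\delta\|F\| .
\]
It therefore suffices to prove, for each pair $F'$, that
\begin{equation}\label{exactdom}
\eta(F')\le C_1\lim_l B_l^k\cdot F'.
\end{equation}

\emph{Step 4: a divisor concentrated along $F'$.}
Pull back to $U$ the pair $(X,1)$ and the pairs occurring in the $\eta_j$. For each $l$, modify them so that they map to $U$ and carry $B_l$. This gives countably many varieties $U'$ dominating $U$.

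Choose very general $z_a\in|N_a|$. On every $U'$, each of the following collections of $c$ divisors meets properly:
\begin{equation}\label{collections}
\sigma E,\ \sigma z_2,\dots,\sigma z_c;\qquad\quad
\sigma_1z_2,\ \sigma_2z_2,\ \sigma_3z_3,\dots,\sigma_cz_c\quad(\sigma_1\ne\sigma_2).
\end{equation}
Here $\sigma,\sigma_a\in\Gamma$, and the second kind occurs only for $c\ge2$. The only point to check is that $\sigma_1z_2$ and $\sigma_2z_2$ have no common component on $U'$. They are distinct prime divisors on $U$. So a common component would be one of the finitely many prime divisors of $U'$ whose image in $U$ has codimension at least two. The conjugates of $z_2$ contain none of these images.

For an integer $M\ge1$, let $\mathfrak a$ be the ideal of $ME\cap z_2\cap\dots\cap z_c$, and let $G$ be the b-divisor of $\prod_{\sigma\in\Gamma}\sigma\mathfrak a$. Since $G$ is invariant, it is pulled back from a b-divisor on $X$, which we also call $G$. Since $A$ is ample on $U$, there is a rational $t_0>0$ such that $A-t_0G$ is nef. Put $\Sigma=-(-G)^c$.

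On each $U'$ the ideal $\prod\sigma\mathfrak a$ has codimension $c$. Hence $G^i$ pushes forward to zero on $U'$ for $0<i<c$, and $\Sigma$ pushes forward to the cycle of Samuel multiplicities of the ideal \cite[\S4.3]{Ful}. Expand these into mixed multiplicities $e(\sigma_1\mathfrak a,\dots,\sigma_c\mathfrak a)$. The terms with all $\sigma_a$ equal give $M$ times the intersection cycles of the first collections in \eqref{collections}.

For the other terms we use the inequality $e(I_1,\dots,I_c)\le e(x_1,\dots,x_c)$, valid for any system of parameters with $x_a\in I_a$ \cite[\S17.5]{HS}. It bounds them by the intersection cycles of the second collections, which do not depend on $M$. Thus there is a b-class $R$, independent of $M$, such that
\begin{equation}\label{sigma}
0\le\xi\cdot\Sigma-\frac{|\Gamma|}{\deg(U/Y)}\,M\,\xi\cdot F'\le\xi\cdot R
\qquad\text{for }\xi=\eta_j\text{ and }\xi=B_l^k .
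\end{equation}

\emph{Step 5: the variation.}
Put $A_1=A/t_0$, and let $0<t\le t_0$ be rational. By Lemma \ref{volume} and Step 4,
\begin{align*}
B_l^n-\vol(B_l-tG)&\le(B_l+tA_1)^n-(B_l+t(A_1-G))^n\\
&=\binom nc t^c\,B_l^k\cdot\Sigma+O(t^{c+1}).
\end{align*}
The error is uniform in $l$, because $A_1$ and $A_1-G$ are nef and $B_l\le H$. In particular $B_l-tG$ is big for small $t$.

If $B'\le B_l-tG$ is semiample, then $B'+A\le B_l+A-tG$ and both sides are nef. So by Step 4,
\[
\eta((B'+A)^c)\le\eta((B_l+A-tG)^c)=\eta((B_l+A)^c)-t^c\eta(\Sigma).
\]
By Fujita's theorem we may take $B'^n$ arbitrarily close to $\vol(B_l-tG)$. Therefore
\[
\sup\Psi\ge\Psi(B_l)+t^c\bigl(\eta(\Sigma)-C_1B_l^k\cdot\Sigma\bigr)-O(t^{c+1}).
\]
Taking the limit in $l$ and then letting $t\to0$ gives $\eta(\Sigma)\le C_1\lim_l B_l^k\cdot\Sigma$. Finally let $M\to\infty$ and use \eqref{sigma} to obtain \eqref{exactdom}.
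\end{proof}

We recover a form of the Siu inequality of \cite{Dang}.

\begin{cor}\label{siu}
If $\eta$ is nef of dimension $c$ and $Z$ is basepoint free of dimension $k$, then $0\le\eta\cdot Z\le C_1\deg\eta\,\deg Z$. A sequence of nef b-classes is bounded if and only if its degrees are bounded.
\end{cor}

\begin{proof}
We may normalize $X$. By scaling it is enough to show that $\eta\cdot Z\le C_1\deg Z$ when $\deg\eta\le1$. Apply Proposition \ref{dominate} to the constant sequence $\eta$, use $B^k\cdot Z\le\deg Z$, and let $\delta\to0$. The second statement follows because basepoint free b-classes span.
\end{proof}

\section{Limits of intersection numbers}\label{limits}

Let $T$ be a torus, possibly trivial. A b-class $Z$ on $W\times T$ is \emph{invariant} if $\tau^*Z=Z$ for all $\tau\in T(K)$.

\begin{thrm}\label{double}
Let $W$ be a projective variety. On $W\times T$, let $Z_i$ be a bounded sequence of invariant basepoint free b-classes of dimension $k$. Let $\eta_j$ be a bounded sequence of nef b-classes of the complementary dimension $c$. Then
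\[
\lim_i\lim_j Z_i\cdot\eta_j=\lim_j\lim_i Z_i\cdot\eta_j .
\]
\end{thrm}

The limits are finite by Corollary \ref{siu}. We argue by induction on $d=\dim W$, with $T$ arbitrary.

\subsection{Tropical fans}
Classes on smooth projective toric compactifications of $T=\mathbb G_m^r$, taken up to pullback, are balanced weighted fans in $\RR^r$. Their product is the stable intersection \cite{FS,AHR}.

We use the corner locus $g\cdot\Xi$ of a piecewise affine function on a tropical cycle \cite{AR}. It has non-negative weights when $\Xi$ does and $g$ is convex. For such a fan $\Xi$, the total mass of a top product of convex functions depends only on their recession functions, and is monotone in them. The degree of a fan $\omega$ is the mass of $\|x\|_\infty^{\dim\omega}\cdot\omega$.

\begin{lem}\label{tropical}
Let $\omega_i$ and $\omega_j'$ be balanced fans of complementary dimensions, with non-negative weights and bounded degrees. Then $\lim_i\lim_j\omega_i\cdot\omega'_j=\lim_j\lim_i\omega_i\cdot\omega'_j$.
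\end{lem}

\begin{proof}
Let $\omega,\omega'$ be two such fans. For $v\in\RR^r$ put $g_a^v=\max(x_a-x_a',v_a)$ and
\[
\mu_v=g_1^v\cdots g_r^v\cdot(\omega\times\omega').
\]
Then $\mu_0$ is a point mass of size $\omega\cdot\omega'$ at the origin. For generic $v$, the measure $\mu_v$ gives each point $(x,x')\in\sigma\times\sigma'$ with $x-x'=v$ the mass $\omega(\sigma)\omega'(\sigma')|\xi_\sigma\wedge\xi_{\sigma'}|$. Here $\xi_\sigma$ generates the top exterior power of the lattice of $\sigma$.

Let $\chi=(1-\|(x,x')\|_\infty)_+$, a difference of two fixed convex functions. Change $v$ to $0$ one coordinate at a time. At each step the remaining $r-1$ functions cut out a tropical curve $\Gamma$, and integration by parts gives
\[
\int\chi\ \bigl((g_a^v-g_a^0)\cdot\Gamma\bigr)=\int(g_a^v-g_a^0)\ (\chi\cdot\Gamma).
\]
The total variation of $\chi\cdot\Gamma$ is bounded in terms of the degrees. Hence $\int\chi\,\mu_v=\omega\cdot\omega'+O(|v|)$, uniformly in $\omega$ and $\omega'$.

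Average over $v$ against a continuous probability density $\varphi$ supported in $|v|\le\epsilon$. This gives
\[
\omega\cdot\omega'=\iint\chi(x,x')\,\varphi(x-x')\,|\xi\wedge\xi'|^2\,dm_\omega(x,\xi)\,dm_{\omega'}(x',\xi')+O(\epsilon).
\]
Here $m_\omega$ is a measure on the product of the cube $Q=[-1,1]^r$ with a Grassmannian, whose points we view as unit multivectors up to sign. It is the sum over $\sigma$ of $\omega(\sigma)|\xi_\sigma|$ times Euclidean measure on $(\sigma\cap Q)\times\{\xi_\sigma/|\xi_\sigma|\}$.

Summing over coordinate projections $\mathrm{pr}_I$ with $|I|=\dim\omega$, its mass is
\[
\sum_I\sum_\sigma\omega(\sigma)\,|\xi_{\sigma,I}|\vol\bigl(\mathrm{pr}_I(\sigma\cap Q)\bigr)\le2^{\dim\omega}\sum_I\deg(\mathrm{pr}_I|_\omega),
\]
which is bounded. A continuous kernel on a product of compact spaces is a uniform limit of finite sums of products. So the iterated limits of the double integral agree. Now let $\epsilon\to0$.
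\end{proof}

The next lemma is Tevelev's construction \cite{Tev}.

\begin{lem}\label{tevelev}
Let $U$ be a projective variety with a rational map to $T$. For a smooth projective toric compactification $\bar T$, let $\bar U\subset U\times\bar T$ be the closure of the graph. If the fan of $\bar T$ is sufficiently fine, then the preimage in $\bar U$ of each orbit $O$ has codimension at least $\operatorname{codim}O$. For such fans the classes $[\bar U]$ are compatible with pullback under refinement.
\end{lem}

\begin{proof}
Let $U^\circ\subset U\times T$ be the closure of the graph. The closures in $U\times\PP^r$ of the translates $\tau^{-1}U^\circ$ define an equivariant map from $T$ to a Hilbert scheme. It extends to every sufficiently fine $\bar T$. The resulting flat family meets $U\times T\times\bar T$ in $\{(u,s,\tau)\mid(u,s\tau)\in\bar U\}\cong\bar U\times T$. Flatness over $\bar T$ gives the codimension bound.

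For a refinement $\bar T'$, the bound implies that the boundary of $\bar U\times_{\bar T}\bar T'$ has dimension less than $\dim U$. This gives the last statement.
\end{proof}

\subsection{Reduction to projective space}
This step is an application of Chow's moving lemma.

\begin{prop}\label{moving}
Theorem \ref{double} holds for $d=0$. If it holds for $W=\PP^d$, then it holds for every $W$ of dimension $d$.
\end{prop}

\begin{proof}
Pulling back by an alteration, we may assume that $W\subset\PP^N$ is smooth. A finite linear projection $\pi:W\to\PP^d$ defines an effective correspondence $R_\pi=[W\times_{\PP^d}W]-[\Delta]$. It acts on b-classes of $W\times T$ by $Z\mapsto\pi^*\pi_*Z-Z$, and it preserves invariant basepoint free b-classes. For $\ell=(\pi_1,\dots,\pi_d)$ put $Z^{(a)}=R_{\pi_a}\cdots R_{\pi_1}Z$. Then
\[
Z\cdot\eta=\sum_{a=1}^d(-1)^{a-1}\,\pi_{a*}Z^{(a-1)}\cdot\pi_{a*}\eta+(-1)^dZ^{(d)}\cdot\eta .
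\]
The terms of the sum live on $\PP^d\times T$, so it remains to treat $Z_i^{(d)}\cdot\eta_j$. Let $\Theta_\ell$ be the composite correspondence. For $d=0$ it is a point, and the sum is empty.

For fixed $(w,w')$, the condition $(w,w')\in|\Theta_\ell|$ has codimension at least $d$ in the space of $\ell$. To see this, consider chains $w=w_0,\dots,w_d=w'$. A step with $w_{a-1}\ne w_a$ imposes $d$ conditions on $\pi_a$. A step with $w_{a-1}=w_a$ forces $\pi_a$ to ramify there, which is at least one condition. Chains with $e\ge1$ steps of the first kind depend on at most $(e-1)d$ parameters. If $e=0$, there are $d$ steps of the second kind.

Let $(U,\theta)$ and $(U',\theta')$ be pairs occurring in $Z_i$ and $\eta_j$. We arrange that all of them map to $\bar X=W\times\bar T$ as in Lemma \ref{tevelev}. Let $X^\circ\subset W\times T$ be an open set over which they are flat, and let $\Delta_\tau\subset\bar T\times\bar T$ be the graph of $\tau\in T$.

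For general $(\ell,\tau)$, consider the preimage of $\Theta_\ell\times\Delta_\tau$ in $U\times U'$. We claim that its part outside $X^\circ\times X^\circ$ has codimension greater than $n$. A point over $T\times T$ imposes at least $n$ conditions on $(\ell,\tau)$, and the points in question form a proper closed subset. The points over $O\times O$, for an orbit $O$ of codimension $s\ge1$, form a set of codimension at least $2s$, and each imposes at least $n-s$ conditions. This proves the claim.

So the pullback of $[\Theta_\ell\times\Delta_\tau]$ to $U\times U'$ is the closure of the flat pullback over $X^\circ\times X^\circ$. The latter computes the intersection of b-classes. Choose $\ell$ very general, so that it serves all $i$ and $j$. Since $Z_i$ is invariant, we obtain
\[
Z_i^{(d)}\cdot\eta_j=\bigl((Z_i)_{\bar X}\times(\eta_j)_{\bar X}\bigr)\cdot\bigl([\Theta_\ell]\times[\Delta_{\bar T}]\bigr).
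\]

Choose a basis $\gamma_a$ of $N^*(W)$ consisting of products of Segre classes of globally generated bundles \cite{FLpos}, with dual basis $\gamma_a^\vee$. For a nef b-class $\zeta$, the K\"unneth formula gives $\zeta_{\bar X}=\sum\gamma_a^\vee\times\omega_a(\zeta)$. By Lemma \ref{tevelev}, $\omega_a(\zeta)$ is a balanced fan that is independent of the sufficiently fine $\bar T$. Its weights are degrees of nef classes $\theta\gamma_a$ on proper intersections of boundary divisors, so they are non-negative. Its degree is the intersection of $\zeta$ with a fixed b-class.

Thus $Z_i^{(d)}\cdot\eta_j$ is a fixed linear combination of the numbers $\omega_a(Z_i)\cdot\omega_b(\eta_j)$, and Lemma \ref{tropical} applies.
\end{proof}

\subsection{Moving one coordinate}
Now let $W=(\PP^1)^d$ with $d\ge1$. We take $X=(\PP^1)^n$ and $H=\mathcal O(1,\dots,1)$. The coordinates are $(b,x,z)$, with $b\in(\PP^1)^{d-1}$ and $z\in T$. On $\mathcal X=X\times\PP^1$, with last coordinate $t$, consider the two rational maps to $X$
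\[
p(b,x,z,t)=(b,x,z),\qquad q(b,x,z,t)=(b,(1+t)x,z).
\]
Put $S=\{t=0\}$ and $\cH=p^*H+S$. A section $f$ of $mH$ is a polynomial, and we expand
\[
q^*f=\sum_{j=0}^m t^j\,\partial_jf\in H^0(\mathcal X,m\cH),\qquad \partial_jf\in H^0(X,mH).
\]
Since $\partial_0f=f$, every valuation $w$ of $K(\mathcal X)$ and every $\Lambda\subset H^0(mH)$ satisfy
\begin{equation}\label{near}
w(t)>w(p^*\Fix\Lambda)\quad\Longrightarrow\quad w(q^*f-p^*f)>w(p^*\Fix\Lambda)\ \text{ for all }f\in\Lambda .
\end{equation}

For a b-divisor $G\ge0$ on $X$, put $S_G=(S-p^*G)_+$. We call a b-divisor $\chi$ on $\mathcal X$ a \emph{cutoff} if $S_G\le\chi\le S$ for some $G$. Its \emph{excess} is
\[
\ex_\chi(Z,V)=\chi\cdot q^*Z\cdot p^*V-Z\cdot V .
\]

\begin{lem}\label{cutoff}
If $\chi$ is a cutoff and $Z$ is basepoint free, then $p_*(\chi\cdot q^*Z)-Z$ and $q_*(\chi\cdot p^*Z)-Z$ are elementary.
\end{lem}

\begin{proof}
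Make the pairs in $Z$ flat over a model $Y$. Write $Y$ as the image of a linear series $\Lambda$, and take $G\ge\Fix\Lambda$ with $S_G\le\chi$. Let $U'$ be a normal variety dominating $\mathcal X$ that carries $S_G$, and on which $p$ and $q$ give morphisms to $Y$. By \eqref{near}, these morphisms agree on every component of $S_G$. By flatness, $S_G\cdot q^*Z=S_G\cdot p^*Z$.

We have $p_*S_G=q_*S_G=1$. So the two classes in the statement equal $p_*((\chi-S_G)\cdot q^*Z)$ and $q_*((\chi-S_G)\cdot p^*Z)$.
\end{proof}

Let $g(b,x)$ be a non-zero polynomial divisible by $x$, and let $a_1,\dots,a_N$ be its distinct roots in $x$ over $\overline{K(b)}$. The quotient $q^*g/g$ is a product of powers of the factors $1+tx/(x-a_l)$. Its Newton polygon shows that the b-divisor
\[
\rho=\max_{j\ge1,\ \partial_jg\ne0}\tfrac1j\operatorname{div}(g/\partial_jg)
\qquad\text{has values}\qquad w(\rho)=\max_l w(1-a_l/x)\ge0 .
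\]
We put $D_g=S_\rho$.

\begin{prop}\label{excess}
Let $Z_i$ be as in Theorem \ref{double}. For every $\epsilon>0$ there is a polynomial $g$ such that $\lim_i\ex_{D_g}(Z_i,V)\le\epsilon\deg V$ for all basepoint free b-classes $V$ of dimension $c$.
\end{prop}

\begin{proof}
We may assume that $\deg Z_i\le1$ and that $\epsilon<1$ is rational. It is enough to prove the bound $C\epsilon\deg V$, where $C$ will denote constants depending only on $n$.

Apply Proposition \ref{dominate} to the sequence $Z_i$, with $c$ and $k$ exchanged. Write the first divisor as $B_0=H-\phi_0$, where $\phi_0=\frac1{m_0}\Fix\Lambda_0$ and $\Lambda_0\subset H^0(m_0H)$. Put $\kappa=\epsilon/m_0$ and $\delta=\epsilon\kappa$. Write the second divisor as $B=H-\frac1m\Fix\Lambda$, with $\Lambda\subset H^0(mH)$.

\emph{Step 1: a cutoff of controlled norm.}
Let $\phi$, $\phi_-$, $\phi_+$ be $\frac1m$ times the fixed parts of the images of $\Lambda$ under the maps
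\[
f\mapsto q^*f,\qquad f\mapsto\sum_{j\le\kappa m}t^j\partial_jf,\qquad f\mapsto\sum_{j>\kappa m}t^j\partial_jf .
\]
Subtracting any of them from $\cH$ gives a semiample b-divisor, and $\cH-\phi$ has the class of $q^*B$. Put
\[
\chi=\min\bigl(S,\ \kappa^{-1}(\phi_+-\phi)_+\bigr),
\]
or $\chi=S$ if the third image is zero. From $\phi_+\ge\kappa S$ and \eqref{near} we get $\chi\ge S_G$ for $G=\kappa^{-1}\Fix\Lambda$. So $\chi$ is a cutoff.

The identity $\kappa\chi=\min(\phi+\kappa S,\phi_+)-\min(\phi,\phi_+)$ shows that $\kappa\chi$ is a difference of two nef b-divisors, each at most $2\cH$. By Lemma \ref{cutoff}, the class $F=q_*(\chi\cdot p^*V)-V$ is elementary, and $\|F\|\le C\kappa^{-1}\deg V$. Inequality \eqref{domineq} now gives
\begin{equation}\label{first}
\lim_i\ex_\chi(Z_i,V)\le C\ex_\chi(B^c,V)+C\epsilon\deg V .
\end{equation}

\emph{Step 2: the excess of $B^c$.}
Let $v$ be a valuation of $K(X)$ and let $s>m_0v(\phi_0)$. Extend $v$ to the Gauss valuation $w$ with $w(t)=s$. By \eqref{near} we have $w(q^*\phi_0)=v(\phi_0)$. Since $B\le B_0$, every $f\in\Lambda$ satisfies
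\[
\min_j\bigl(js+v(\partial_jf)\bigr)=w(q^*f)\ge m\,v(\phi_0).
\]
Letting $s$ decrease gives $v(\partial_jf)\ge(m-jm_0)v(\phi_0)$. Hence $\phi_-\ge(1-\epsilon)p^*\phi_0$. Equivalently, $\cH-\phi_-\le S+p^*B_\epsilon$, where $B_\epsilon=(1-\epsilon)B_0+\epsilon H$.

If $w(\chi)>0$ then $w(\phi_+)>w(\phi)$, and so $w(\phi_-)=w(\phi)$. By \eqref{local},
\[
\chi\cdot q^*B^c\cdot p^*V=\chi\cdot(\cH-\phi_-)^c\cdot p^*V\le S\cdot(\cH-\phi_-)^c\cdot p^*V\le B_\epsilon^c\cdot V .
\]
The last inequality uses that $S$ is nef with $S^2=0$. Since $B_\epsilon-B\preceq2\epsilon H$, inequality \eqref{lipschitz} gives $\ex_\chi(B^c,V)\le2c\epsilon\deg V$. Together with \eqref{first}, this yields
\begin{equation}\label{second}
\lim_i\ex_\chi(Z_i,V)\le C\epsilon\deg V\qquad\text{for all basepoint free }V .
\end{equation}

\emph{Step 3: comparison with $D_g$.}
Write each element of a basis of $\Lambda$ as $f=\sum_\nu f_\nu(b,x)z^\nu$. Let $g$ be the product of $x$ and all the non-zero $f_\nu$.

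Fix $w$ with $w(D_g)>0$, and let $\mu$ be the least value of $w$ on the sections $f_\nu z^\nu$. We have $w(tx/(x-a_l))\ge w(D_g)$ for all $l$. Factoring $f_\nu$ therefore gives
\[
w\bigl(t^j\partial_j(f_\nu z^\nu)\bigr)\ge w(f_\nu z^\nu)+j\,w(D_g).
\]
So $w(\tau^*\phi_+)\ge\mu/m+\kappa\,w(D_g)$ for every $\tau\in T(K)$. On the other hand $w(\tau^*\phi)=\mu/m$ for general $\tau$. Indeed, cancellation of the lowest terms in $\sum\tau^\nu q^*(f_\nu z^\nu)$ is a non-trivial linear condition on the characters $\tau^\nu$. Thus
\[
w(\tau^*\chi)\ge w(D_g)\qquad\text{for general }\tau .
\]

Present the curve class $q^*Z_i\cdot p^*V$ by nef pairs $(U,\theta)$, with $U$ normal and carrying $D_g$. A b-divisor $D$ meets such a pair in $\sum_E\operatorname{ord}_E(D)\,(\theta\cdot E)$, where $E$ runs over the prime divisors of $U$. Only finitely many $E$ occur in $D_g$, and $\tau^*\chi\ge0$. So for very general $\tau$ and all $i$,
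\[
\ex_{D_g}(Z_i,V)\le\ex_{\tau^*\chi}(Z_i,V)=\ex_\chi(Z_i,\tau_*V),
\]
where the equality uses the invariance of $Z_i$. Apply \eqref{second} to $\tau_*V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
By Proposition \ref{moving} we may assume that $W=(\PP^1)^d$ with $d\ge1$, and that the theorem holds for bases of dimension $d-1$. We may also assume $\deg\eta_j\le1$.

Fix $\epsilon>0$ and take $D=D_g$ from Proposition \ref{excess}. The classes $F_i=p_*(D\cdot q^*Z_i)-Z_i$ are elementary, and $\ex_D(Z_i,\eta_j)=F_i\cdot\eta_j\ge0$. Writing $D$ as a difference of nef b-divisors shows that the norms $\|F_i\|$ are bounded. Proposition \ref{dominate}, applied to the sequence $\eta_j$, gives $B\in\mathcal D$ with
\[
\lim_j\ex_D(Z_i,\eta_j)\le C_1\ex_D(Z_i,B^k)+\epsilon\qquad\text{for all }i .
\]
Hence $\lim_i\lim_j\ex_D(Z_i,\eta_j)\le(C_1H^n+1)\epsilon$. Applying the same argument to each constant sequence $\eta_j$ gives the same bound for $\lim_j\lim_i$. It therefore suffices to show that the iterated limits of $D\cdot q^*Z_i\cdot p^*\eta_j$ agree.

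Pull everything back to a finite cover $W'$ of $(\PP^1)^{d-1}$ on which the roots $a_l$ are rational functions. Put $y=(1+t)x$ and $T'=\mathbb G_m^N$, and let $\iota(x)=(x-a_1,\dots,x-a_N)\in T'$. The ultrametric inequality gives
\[
w(D)=\bigl(w(x-y)-\max_lw(x-a_l)\bigr)_+=w(x-y)-\max_l\min\bigl(w(x-a_l),w(y-a_l)\bigr).
\]
So, up to a principal divisor, $D$ is the pullback under $(\iota(x),\iota(y))$ of a toric b-divisor on $T'\times T'$. By linearity we may replace $D$ by $h(\iota(x),\iota(y))$, with $h$ toric and nef.

Let $o$ be the class of a point of $T'\subset\PP^N$. We define b-classes on $W'\times T\times T'$, with coordinates $(b,z,u)$, as follows.
\begin{itemize}
\item $Z_i'$ is the pushforward of $Z_i(b,y,z)\cdot o(\lambda)$ under $(b,y,z,\lambda)\mapsto(b,z,\lambda\iota(y))$.
\item $\eta_j'$ is the pushforward of $\eta_j(b,x,z)\cdot h(\iota(x),u)$ under $(b,x,z,u)\mapsto(b,z,u)$.
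\end{itemize}
Both sequences are bounded. The $\eta_j'$ are nef, and the $Z_i'$ are basepoint free and invariant under $T\times T'$. By base change,
\[
Z_i'\cdot\eta_j'=h(\iota(x),\lambda\iota(y))\cdot q^*Z_i\cdot p^*\eta_j\cdot o(\lambda).
\]
The difference $h(\iota(x),\lambda\iota(y))-h(\iota(x),\iota(y))$ is supported over the boundary of the $\lambda$-space, so $o(\lambda)$ annihilates it. Thus $Z_i'\cdot\eta_j'=h(\iota(x),\iota(y))\cdot q^*Z_i\cdot p^*\eta_j$. Since $\dim W'=d-1$, the inductive hypothesis finishes the proof.
\end{proof}

\section{Zariski decompositions}\label{zariski}

Now let $K$ be any algebraically closed field. Extending $K$ preserves intersection numbers. It also preserves nefness, since subvarieties specialize to effective cycles. So Corollary \ref{siu}, and Theorem \ref{double} with $T$ trivial, hold over $K$.

\begin{prop}\label{mazur}
Let $Z_i$ be basepoint free b-classes of dimension $k$ and bounded degree. Then $P_Y=\lim(Z_i)_Y$ exists on every model. For every $\epsilon>0$ there is a finite convex combination $Z$ of the $Z_i$ such that, on every model,
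\[
-\epsilon H^c\preceq P_Y-Z_Y\preceq\epsilon H^c .
\]
\end{prop}

\begin{proof}
The limits exist by Corollary \ref{siu}. Consider the sequences $\bigl(((Z_i)_Y-P_Y)\cdot\eta\bigr)_i$, where $Y$ is any model and $\eta\in\Nef^k(Y)$ satisfies $\eta\cdot H^c\le1$. Let $\mathcal C$ be the closure of the set of these sequences in $\RR^{\mathbb N}$. It is convex, contains $0$, and is compact by Corollary \ref{siu}.

Each $a\in\mathcal C$ has the form $a_i=\lim_jZ_i\cdot\eta_j-\lim_j\lim_{i'}Z_{i'}\cdot\eta_j$. So $\lim_ia_i=0$ by Theorem \ref{double}. The same holds on the compact convex set $\mathcal C-\mathcal C$. By compactness there is a finite set $I$ such that no $a\in\mathcal C-\mathcal C$ has $a_i\ge\epsilon$ for all $i\in I$.

Separate the image of $\mathcal C-\mathcal C$ in $\RR^I$ from this orthant. We obtain weights $\lambda_i\ge0$ of sum $1$ with $\sum\lambda_ia_i\le\epsilon$ on $\mathcal C-\mathcal C$. For $Z=\sum\lambda_iZ_i$, both classes $\epsilon H^c\pm(P_Y-Z_Y)$ are then non-negative on $\Nef^k(Y)$. Hence they are pseudo-effective.
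\end{proof}

\begin{lem}\label{trace}
If $Z$ is a basepoint free b-class of dimension $k$, then $Z_Y\in\bpf_k(Y)$ on all sufficiently high models.
\end{lem}

\begin{proof}
Let $Z=(U,N_1\cdots N_e)$. On a sufficiently high model we may assume that $U\to Y$ is flat. Since $\bpf_k(Y)$ is a closed cone, we may assume that the $N_a$ are very ample. The universal complete intersection in $U\times\prod|N_a|$ is smooth over $U$, hence flat over $Y$. Restrict it to the open subset of $\prod|N_a|$ where the fibers have dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\alpha$ be big. We construct $P$ as in \cite[\S5.1, \S6.2]{FL}, on all models at once. Choose big rational classes $\alpha_i\to\alpha$, integers $m_i\to\infty$, and families of class $m_i\alpha_i$ through $b_i$ general points, with
\[
n!\,b_i/m_i^{n/c}\to\mob(\alpha).
\]
Discard the components that do not dominate $X$.

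Each remaining component $U\to W$ defines a basepoint free b-class. To obtain it, compactify, and pull back the top power of an ample class on $W$, normalized to have degree one. Its trace on a model is the class of the strict transform family. Let $Z_i$ be $1/m_i$ times the sum of these b-classes, taken with the coefficients of the family. Then $(Z_i)_X\preceq\alpha_i$, so the degrees of the $Z_i$ are bounded.

The classes $P_Y=\lim(Z_i)_Y$ are movable and form a compatible system with $P_X\preceq\alpha$. By Lemma \ref{moblimit},
\[
\mob(\alpha)\le\mob(P_Y)\le\mob(P_X)\le\mob(\alpha).
\]
So $P_X$ is the positive part of a Zariski decomposition of $\alpha$. Part (1) follows from Proposition \ref{mazur} and Lemma \ref{trace}, with $\beta_Y=Z_Y$.

For (2), fix $s>\alpha\cdot H^k/H^n$. Choose $0<t\le s$ with $C_0s^{n/c-u}t^uH^n<\mob(\alpha)$. Theorem \ref{lehmann} shows that $tH^c\preceq P_Y$ on every model. Take $Z$ from Proposition \ref{mazur} with error $\epsilon t/2$. Then
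\[
(1-\tfrac\epsilon2)P_Y\preceq Z_Y\preceq(1+\tfrac\epsilon2)P_Y ,
\]
and $\beta_Y=Z_Y/(1+\frac\epsilon2)$ satisfies (2).

Finally, let $\alpha$ be a limit of big classes $\alpha_i$, and let $P^{(i)}_Y$ be the systems just constructed for them. Choose basepoint free b-classes $Z_i$ with $\pm(P_Y^{(i)}-(Z_i)_Y)\preceq\frac1iH^c$ on every model. Their degrees are bounded, and
\[
P_Y:=\lim(Z_i)_Y=\lim P_Y^{(i)} .
\]
So $P_X$ is a positive part of $\alpha$, the $P_Y$ are movable, and $\mob(P_Y)=\mob(\alpha)$ by continuity. Proposition \ref{mazur} and Lemma \ref{trace} again give (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
If $\mob(\alpha)<\epsilon$, take $\beta=0$. The remaining classes form a compact subset of the big cone. For each of them, shrink the system of Theorem \ref{main}.(2) slightly. We may then assume that $\alpha-\beta_X$ is big and that $\mob(\beta_Y)>\mob(\alpha)-\epsilon/2$ on every model. This system serves a neighborhood of $\alpha$. Take a finite subcover, and a model on which all the corresponding systems are basepoint free.
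\end{proof}

\begin{rmk}
Theorem \ref{main} is a statement about numerical classes. We do not claim that the families computing the mobility are themselves basepoint free on a fixed model.
\end{rmk}

\section{Examples}\label{examples}

In this section $K=\mathbb C$.

\subsection{The pliant cone}
Generators of the pliant cone satisfy the Hodge inequality after pullback to any cover. Basepoint free families need not do so, and this can be detected by the mobility.

\begin{proof}[Proof of Theorem \ref{pliant}]
Let $V\subset\PP^5\times\PP^5$ be the flag variety $\sum u_iv_i=0$, with hyperplane classes $x$ and $y$. Then $N_7(V)$ has basis $x^2,xy,y^2$. The homogeneous variety $V$ contains $\Pi=\PP^2\times\PP^2$. The coordinates of a class are its intersections with the nef classes $\Pi y^2$, $\Pi xy$ and $\Pi x^2$. So $\Eff_7(V)$ is the positive orthant.

Let $\mu:\hat V\to V$ be the blow-up of the fixed locus of the involution exchanging $u$ and $v$. The quotient $X$ of $\hat V$ by the involution is smooth, and $f:\hat V\to X$ is finite and flat. The map $\Phi=\mu_*f^*$ preserves pseudo-effectiveness and takes values in the symmetric classes. Neither $\Phi$ nor $f_*$ decreases mobility, since images and preimages of cycles through $b$ general points again pass through $b$ general points.

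For an integer $s\ge1$, put $L=sx+s^{-1}y$ and $\alpha=f_*\mu^*L^2$. Complete intersections give
\[
\mob(\alpha)\ge L^9=126(s+s^{-1}).
\]
In particular $\alpha$ is big. We also have $\Phi(\alpha)=(s^2+s^{-2})(x^2+y^2)+4xy$.

Let $\beta$ be pliant on a model $\pi:Y\to X$, and write $\Phi(\pi_*\beta)=a(x^2+y^2)+a'xy$. We claim that $a\le a'$. It suffices to check this on the generators of the pliant cone. These are
\[
c_1(E)c_1(E'),\qquad (c_1^2-c_2)(E),\qquad c_2(E),
\]
with $E$ and $E'$ globally generated. The third type is a case of the second, applied to the dual of the kernel of a surjection $\mathcal O^N\to E$. The second is the pushforward of a power of a nef divisor on $\PP(E)$.

Let $\tilde\Pi$ be the preimage in $Y\times_X\hat V$ of a general translate of $\Pi$. By Kleiman's transversality theorem it is the strict transform, so it is irreducible. The Hodge inequality on $\tilde\Pi$, or on a projective bundle over it, gives
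\[
a'^2=(\beta\,xy\,\tilde\Pi)^2\ge(\beta\,x^2\,\tilde\Pi)(\beta\,y^2\,\tilde\Pi)=a^2 .
\]
This proves the claim.

If $\pi_*\beta\preceq\alpha$, then $a\le a'\le4$. Hence
\[
\mob(\beta)\le\mob\bigl(\Phi(\pi_*\beta)\bigr)\le\mob\bigl(4(x^2+xy+y^2)\bigr).
\]
The right side does not depend on $s$, while $\mob(\alpha)$ tends to infinity with $s$.
\end{proof}

\subsection{Pullbacks of basepoint free classes}
Conjecture 6.17 of \cite{FL} predicts that a basepoint free class on a smooth variety keeps its mobility under birational pullback.

\begin{exmple}\label{pullback}
Let $X=\PP(\mathcal O(-1)\oplus\mathcal O^{\oplus3})$ over $\PP^1$, with tautological class $\xi$ and fiber class $f$. We have $\Eff_2(X)=\langle\xi^2,\xi f\rangle$ by \cite[\S7.1]{FL}, so $\beta=\xi(\xi+f)$ is big.

The base locus of $|\xi|$ is a section $\Gamma$, and the free linear series $|\xi+f|$ contracts $\Gamma$. Consider the surfaces $D\cap D'$, where $D\in|\xi|$ and where $D'\in|\xi+f|$ is disjoint from $\Gamma$. Their total space is smooth over $X$, so $\beta\in\bpf_2(X)$.

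Let $\pi:Y\to X$ be the blow-up of $\Gamma$, with exceptional divisor $E$. Then $M=\pi^*\xi-E$ is the pullback of a line under a surjection $Y\to\PP^2$, and $E\cdot\pi^*(\xi+f)=0$. Therefore
\[
\pi^*\beta\cdot M^2=M^3\cdot\pi^*(\xi+f)=0 .
\]
Since $M^2$ is nef and non-zero, $\pi^*\beta$ is not big. Thus $\mob(\pi^*\beta)=0<\mob(\beta)$.
\end{exmple}

\begin{thebibliography}{AHR16}

\bibitem[AHR16]{AHR} L.~Allermann, S.~Hampe, and J.~Rau, \emph{On rational equivalence in tropical geometry}, Canad. J. Math. \textbf{68} (2016).

\bibitem[AR10]{AR} L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory}, Math. Z. \textbf{264} (2010).

\bibitem[Dan20]{Dang} N.-B.~Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[DF22]{DF} N.-B.~Dang and C.~Favre, \emph{Intersection theory of nef $b$-divisor classes}, Compos. Math. \textbf{158} (2022).

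\bibitem[dJ96]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[FL17a]{FL} M.~Fulger and B.~Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. \textbf{26} (2017); arXiv:1310.0538.

\bibitem[FL17b]{FLpos} M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017).

\bibitem[FS97]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997).

\bibitem[Fuj94]{Fuj} T.~Fujita, \emph{Approximating Zariski decomposition of big line bundles}, Kodai Math. J. \textbf{17} (1994).

\bibitem[Ful84]{Ful} W.~Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[Gro52]{Gro} A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952).

\bibitem[HS06]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

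\bibitem[Leh16]{Leh} B.~Lehmann, \emph{Volume-type functions for numerical cycle classes}, Duke Math. J. \textbf{165} (2016); arXiv:1601.03276.

\bibitem[LX16]{LX1} B.~Lehmann and J.~Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[LX19]{LX2} B.~Lehmann and J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Nak04]{Nak} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[Tak07]{Tak} S.~Takagi, \emph{Fujita's approximation theorem in positive characteristics}, J. Math. Kyoto Univ. \textbf{47} (2007).

\bibitem[Tev07]{Tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007).

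\bibitem[Zar62]{Zar} O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962).

\end{thebibliography}

\end{document}
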